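\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lso}{\mathfrak{so}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mov}{Mov}
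\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hyperpolygon cones are finite quotients of minimal nilpotent orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy, Craw, Rayan, Schedler and Weiss proved that the quotient of $\C^4$ by the group $Q_8\times_{\Z_2}D_8$ is Poisson isomorphic to the affine hyperpolygon space $X_5(0)$. We give a short proof that requires no presentation of either coordinate ring. For every $n\geq5$, we show that $X_n(0)$ is the quotient by sign changes of the minimal nilpotent orbit closure of $\lso_n$, and the theorem then follows from $\lso_5\cong\lsp_4$. The same description shows that $X_n(0)$ is not a symplectic quotient singularity for $n\geq 6$. We also classify the projective crepant resolutions of $X_n(0)$ by a direct argument, and count the 81 resolutions for $n=5$ by hand.
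\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give simpler proofs of three results of Bellamy, Craw, Rayan, Schedler and Weiss \cite{BCRSW} on the hyperpolygon spaces $X_n(\theta)$: (a) the cone $X_5(0)$ is a finite symplectic quotient singularity; (b) variation of GIT quotient accounts for the birational geometry over $X_n(0)$ for all $n\geq5$; and (c) the cone $X_n(0)$ is not a symplectic quotient singularity once $n\geq6$. Result (a) is the main theorem, and (a) and (b) together show that all 81 projective crepant resolutions of this quotient singularity are hyperpolygon spaces. All three proofs start by performing the reduction at the external vertices of the quiver before that at the central vertex.

\subsection{The group of order 32}
Let $Q_8<\Sp(2,\C)$ and $D_8<\Ort(2,\R)$ be the quaternion and dihedral groups of order eight. Their central product $G=Q_8\times_{\Z_2}D_8$ acts symplectically on $\C^4=\C^2\otimes\C^2$. Bellamy--Schedler \cite{BS} found that $\C^4/G$ has a projective crepant resolution. Bellamy \cite{Bel} counted 81 such resolutions, and Donten-Bury--Wi\'sniewski \cite{DW} constructed them. Mekareeya \cite{Mek} matched the Hilbert series of $\C^4/G$ and $X_5(0)$, which led to the following result.

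\begin{thm}[{\cite[Theorem 1.1]{BCRSW}}]\label{t:main}
The Poisson varieties $\C^4/G$ and $X_5(0)$ are isomorphic.
\end{thm}

The original proof presents a semi-invariant ring of the quiver by generators and relations, writes down ten quadrics on $\C^4$, and checks by computation that they satisfy the relations. This gives a closed immersion, which is an isomorphism by general theorems on the irreducibility and dimension of quiver varieties. We replace these steps by a description that holds in every dimension. Write $M(\g)$ for the closure of the minimal nilpotent orbit of a simple Lie algebra $\g$, and let $\Gamma_n=\{\pm1\}^n$ be the group of diagonal matrices in $\Ort(n,\C)$.

\begin{thm}\label{t:orbit}
For every $n\geq5$ there is a Poisson isomorphism $X_n(0)\cong M(\lso_n)/\Gamma_n$.
\end{thm}

Theorem~\ref{t:main} then reads
\[
X_5(0)\;\cong\;M(\lso_5)/\Gamma_5\;\cong\;M(\lsp_4)/G\;\cong\;\C^4/G.
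\]
The maps are built from moment maps, so they respect Poisson brackets. Beyond basic Lie theory, the proof uses the first fundamental theorem for $\SL_2$ and Serre's normality criterion. It uses no theory of quiver varieties.

We know of no earlier statement of Theorem~\ref{t:orbit}, but its ingredients are familiar. Mekareeya \cite[\S2.3.1]{Mek} computes the Hilbert series by treating each leg of the quiver as a copy of $\C^2/\Z_2$. The description of $M(\lso_n)$ as a reduction by $\SL_2$ is classical; see Kobak--Swann \cite{KS}. The relation of $G$ to the Dirac matrices is noted in \cite{DW}, and the isomorphism $\Sym^2\C^4\cong\wedge^2\C^5$ is used in both \cite{DW} and \cite{BCRSW}. What we add is the observation that the quotients by $\Z_2$ can be postponed until after the reduction by $\SL_2$. The full orthogonal group then acts, and symmetry takes the place of computation.

\subsection{Crepant resolutions}
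Let $\Theta=\Q^n$ be the space of stability parameters and $F=\Q^n_{\geq0}$ its positive orthant. Call $\theta\in F$ \emph{generic} if all $\theta_i>0$ and $\sum_{i\in I}\theta_i\neq\sum_{j\notin I}\theta_j$ for all $I\subseteq\{1,\dots,n\}$. For such $\theta$, a set $I$ is \emph{long} if the first sum is the larger, and \emph{short} otherwise. Two generic parameters lie in the same \emph{chamber} if they have the same long sets.

Fix any generic $\theta_+$, and put $X=X_n(\theta_+)$ and $Y=X_n(0)$. Let $N^1(X/Y)$ be $\Pic(X)\otimes\Q$ modulo numerical equivalence over $Y$. A line bundle is \emph{movable} if its stable base locus has codimension at least two, and $\Mov(X/Y)$ is the closed cone generated by the classes of such bundles. By a \emph{partial crepant resolution} we mean a projective, birational, crepant morphism from a normal variety. Resolutions are counted up to isomorphism over $Y$, and their ample cones are compared by strict transform.

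\begin{thm}[{\cite[Theorem 1.2]{BCRSW}}]\label{t:bir}
For $n\geq5$ there is a linear isomorphism $L_F\colon\Theta\to N^1(X/Y)$ with the following properties.
\begin{enumerate}
\item[(i)] $L_F(F)=\Mov(X/Y)$.
\item[(ii)] For every $\theta\in F$, the model of $X$ defined by $L_F(\theta)$ is $X_n(\theta)$. Every partial crepant resolution of $Y$ has this form.
\item[(iii)] If $\theta$ lies in a chamber $C\subset F$, then $L_F(C)=\Amp(X_n(\theta)/Y)$. The assignment $C\mapsto X_n(\theta)$ is a bijection from the chambers in $F$ to the projective crepant resolutions of $Y$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:81}
There are exactly $81$ projective crepant resolutions of $\C^4/G$, and each is a hyperpolygon space.
\end{cor}

The proof in \cite{BCRSW} uses symplectic leaves, semismallness, the Betti numbers and cycle map of $X$, and the \'etale local description of wall crossing from \cite{BC}. Bellamy--Craw--Schedler \cite{BCS} later developed a theory for much more general GIT quotients. Building on \cite{BCRSW}, Hubbard \cite{Hub} expressed the Cox ring of $X$ as the $\SL_2$-invariants of a complete intersection in $\C^{3n}$. We borrow his complete intersection but make it the starting point. Two dimension counts show that it is factorial and that its unstable locus contains no divisor, after which the method of Hu--Keel \cite{HK} applies directly.

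\subsection{Higher dimensions}
Theorem~\ref{t:orbit} also explains why Theorem~\ref{t:main} has no analogue for larger $n$: the minimal orbit of $\lso_n$ becomes simply connected.

\begin{thm}[{\cite[Theorem 1.5]{BCRSW}}]\label{t:not}
If $n\geq6$, then $X_n(0)\not\cong E/H$ for every symplectic vector space $E$ and finite subgroup $H<\Sp(E)$.
\end{thm}

The original argument relies on the partial classification of quotient singularities with a symplectic resolution. Ours is a covering space argument of the kind used by Prill \cite{Pri}.

Section~\ref{s:hyp} proves Theorem~\ref{t:orbit}, and Section~\ref{s:main} deduces Theorem~\ref{t:main}. Section~\ref{s:bir} contains the proofs of Theorem~\ref{t:bir} and Corollary~\ref{c:81}, and Section~\ref{s:not} that of Theorem~\ref{t:not}. No result of \cite{BCRSW}, \cite{BCS} or \cite{Hub} is assumed. Throughout, we work over $\C$ and take $n\geq5$.

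\section{Hyperpolygon spaces and minimal orbits}\label{s:hyp}

In this section we recall the definitions, and then compute $X_n(0)$ by reducing in two stages.

\subsection{The quiver variety}
Consider the star-shaped quiver with one arrow from the vertex $0$ to each of the vertices $1,\dots,n$, and the dimension vector $\bv=(2,1,\dots,1)$. Put $U=\C^2$, with symplectic form $\langle x,y\rangle=\det(x,y)$. A representation of the doubled quiver consists of maps $\langle q_i,-\rangle\colon U\to\C$ and $p_i\colon\C\to U$, where $q_i,p_i\in U$. The representation space is thus $(U\oplus U)^n$, with symplectic form $\sum_i(\langle q_i,p_i'\rangle-\langle q_i',p_i\rangle)$.

The moment map $\mu$ for $\GL_{\bv}=\GL_2\times(\C^\times)^n$ has components $-\langle q_i,p_i\rangle$ and $\sum_ip_i\otimes q_i$. The skew part of the last is a combination of the others, so the scheme $\mu^{-1}(0)$ is defined by
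\begin{equation}\label{e:mu}
\langle q_i,p_i\rangle=0\quad(1\leq i\leq n),\qquad\sum_iq_ip_i=0\ \text{ in }\Sym^2U.
\end{equation}
Scalars act trivially, so we may replace $\GL_{\bv}$ by $K=\SL_2\times T$, where $T=(\C^\times)^n$ and $(g,t)$ sends $(q_i,p_i)$ to $(t_igq_i,t_i^{-1}gp_i)$. A subscript $\theta\in\Theta$ on a ring of functions denotes the space of those $f$ with $f((g,t)x)=t^\theta f(x)$, taken to be zero if $\theta\notin\Z^n$. The \emph{hyperpolygon spaces} of Konno \cite{Kon} are
\[
X_n(\theta)=\Proj\bigoplus_{m\geq0}\C[\mu^{-1}(0)]_{m\theta}.
\]
In particular $X_n(0)=\mu^{-1}(0)\git K$, with Poisson bracket induced from $\C[(U\oplus U)^n]^K$.

We use two facts from Lie theory. First, a linear symplectic action on $(E,\omega)$ of a group with Lie algebra $\g$ has the moment map
\[
E\longrightarrow\g^*,\qquad x\longmapsto\bigl(\xi\mapsto\tfrac12\omega(\xi x,x)\bigr).
\]
This map is equivariant and Poisson, and it is compatible with restriction to invariant symplectic subspaces. Second, if $\g$ is simple, then the adjoint group has exactly one closed orbit on the space of lines in $\g^*$, namely that of the highest weight line. The cone over this orbit is the Poisson subvariety $M(\g)\subset\g^*$.

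\subsection{Reduction at an external vertex}
Grade $S=\C[U\oplus U]/(\langle q,p\rangle)$ by giving the coordinates of $q$ and $p$ degrees $1$ and $-1$. Then $S_0$ is the Poisson algebra obtained from one leg by reduction by $\C^\times$. Likewise, grade the functions of $(q,c)\in U\times\C$ by giving $q$ degree $1$ and $c$ degree $-2$.

\begin{lem}\label{l:leg}
\begin{enumerate}
\item[(i)] The substitution $p=cq$ gives isomorphisms $S_d\cong\C[U\times\C]_d$ for all $d\geq0$.
\item[(ii)] The substitution $q=p=u/\sqrt2$ gives a Poisson isomorphism $S_0\cong\C[U]^{\{\pm1\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ring $S$ is a domain, and every point of the quadric with $q\neq0$ has the form $(q,cq)$, so the substitution is injective. A monomial $c^kf(q)$ of degree $d\geq0$ has $\deg f=d+2k\geq k$, so it is a monomial in the coordinates of $q$ and $cq$. This gives surjectivity.

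(ii) By (i) we have $S_0\cong\bigoplus_kc^k\Sym^{2k}U^*$, and setting $c=1$, $q=u/\sqrt2$ maps this isomorphically onto the even polynomials in $u$. These are generated by the three components of the $\SL_2$ moment map of $U$. Since $u\mapsto(u,u)/\sqrt2$ is an equivariant symplectic embedding, the corresponding generators of $S_0$ are the components of the $\SL_2$ moment map of $U\oplus U$. Both triples satisfy the bracket relations of $\mathfrak{sl}_2$, so the isomorphism is Poisson.
\end{proof}

\subsection{Reduction at the central vertex}
Let $W=\C^n$ with its standard symmetric form, so that $\SL_2\times\Ort(W)$ acts symplectically on $U^n=U\otimes W$. The zero fibre of the $\SL_2$ moment map is the subscheme $N\subset U^n$ defined by $\sum_iu_i^2=0$ in $\Sym^2U$. View $u$ as a $2\times n$ matrix with columns $u_i$ and rows $a,b\in W$. The equations of $N$ then read $(a,a)=(a,b)=(b,b)=0$.

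\begin{lem}\label{l:centre}
There is an $\Ort(W)$-equivariant Poisson isomorphism $N\git\SL_2\cong M(\lso_n)$, and this variety is normal of dimension $2n-6$.
\end{lem}

\begin{proof}
The differential $(\dot u_i)\mapsto2\sum_iu_i\dot u_i$ maps onto $\Sym^2U$ whenever the $u_i$ span $U$. The remaining points of $N$ have the form $x\otimes w$ with $(w,w)=0$, and they form a set of dimension $n$. Every component of $N$ has dimension at least $2n-3\geq n+2$. Hence $N$ is a complete intersection that is smooth in codimension one. By Serre's criterion it is normal, and in particular reduced. The same then holds for $N\git\SL_2$.

The moment map for $\Ort(W)$ is $u\mapsto a\wedge b\in\wedge^2W\cong\lso_n^*$. Its components are the minors $\langle u_i,u_j\rangle$, which generate $\C[U^n]^{\SL_2}$ by the first fundamental theorem \cite{Wey}. It therefore induces an equivariant Poisson closed embedding $N\git\SL_2\hookrightarrow\lso_n^*$. The image is the cone over the Grassmannian of isotropic planes in $W$. This Grassmannian is projective of dimension $2n-7$, and for $n\geq5$ it is a single $\SO(W)$-orbit by Witt's theorem. So the image is $M(\lso_n)$.
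\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orbit}]
Taking invariants of a reductive group commutes with dividing by an ideal generated by invariants. The components of $\sum_iq_ip_i$ are $T$-invariant and those of $\sum_iu_i^2$ are $\Gamma_n$-invariant. Thus \eqref{e:mu} and Lemma~\ref{l:leg}(ii) give $\SL_2$-equivariant isomorphisms
\[
\C[\mu^{-1}(0)]^T=S_0^{\otimes n}\big/\bigl(\textstyle\sum_iq_ip_i\bigr)\cong\C[U^n]^{\Gamma_n}\big/\bigl(\sum_iu_i^2\bigr)=\C[N]^{\Gamma_n}.
\]
Taking $\SL_2$-invariants yields $X_n(0)\cong(N\git\SL_2)/\Gamma_n$. The brackets on the two sides are induced from $(S_0^{\otimes n})^{\SL_2}$ and $\C[U^n]^{\SL_2\times\Gamma_n}$, which Lemma~\ref{l:leg}(ii) identifies as Poisson algebras. Now apply Lemma~\ref{l:centre}.
\end{proof}

\section{The four-dimensional quotient singularity}\label{s:main}

Let $V=\C^2\otimes\C^2$, with $\omega$ the product of the symplectic form on the first factor and the symmetric form on the second. To prove the main theorem, it remains to follow $G$ through the isomorphism $\lsp_4\cong\lso_5$.

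\begin{lem}\label{l:gamma}
There is a Lie algebra isomorphism $\lsp(V)\cong\lso_5$ under which $G$ and $\Gamma_5$ induce the same group of automorphisms.
\end{lem}

\begin{proof}
Write $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, and let $\sigma,\tau$ be anticommuting reflections that generate $D_8$. Then $G$ is generated by the five pairwise anticommuting involutions
\[
\gamma_1=1\otimes\sigma,\quad\gamma_2=1\otimes\tau,\quad\gamma_3=\mathbf i\otimes\sigma\tau,\quad\gamma_4=\mathbf j\otimes\sigma\tau,\quad\gamma_5=\mathbf k\otimes\sigma\tau.
\]
Endomorphisms of $V$ that are self-adjoint for $\omega$ correspond to skew forms on $V$, so the traceless ones form a space $W$ of dimension five. Each $\gamma_i$ is self-adjoint, being a symplectic involution, and traceless, being conjugate to $-\gamma_i$. By anticommutativity, the $\gamma_i$ are an orthonormal basis of $W$ for the form $\frac14\tr(xy)$.

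Conjugation defines a homomorphism $\Sp(V)\to\Ort(W)$, under which $\gamma_i$ fixes the $i$th basis vector and negates the other four. These five diagonal matrices generate $\Gamma_5$ together with $-1$, which acts trivially on $\lso(W)$. The differential $\lsp(V)\to\lso(W)$ is nonzero because $\Sp(V)$ is connected and acts nontrivially. It is an isomorphism because both algebras are simple of dimension ten.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The components of the moment map $V\to\lsp(V)^*$ are all the quadratic forms on $V$. This map therefore induces an equivariant Poisson closed embedding of $V/\{\pm1\}$. Its image is the cone over the closed orbit $\PP(V)$, so $V/\{\pm1\}\cong M(\lsp(V))$. Since $-1\in G$, Lemma~\ref{l:gamma} and Theorem~\ref{t:orbit} give Poisson isomorphisms
\[
V/G\cong M(\lsp(V))/G\cong M(\lso_5)/\Gamma_5\cong X_5(0).\qedhere
\]
\end{proof}

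\section{Every projective crepant resolution is a hyperpolygon space}\label{s:bir}

We return to arbitrary $n\geq5$. By Section~\ref{s:hyp}, $Y$ is a normal variety. Call an open subset of a variety \emph{large} if its complement has codimension at least two.

\subsection{A factorial complete intersection}
Following Hubbard \cite{Hub}, consider the subscheme
\[
Z=\Bigl\{(q_i,c_i)\in(U\times\C)^n\Bigm|\sum_ic_iq_i^2=0\Bigr\},
\]
on which $(g,t)\in K$ acts by $(q_i,c_i)\mapsto(t_igq_i,t_i^{-2}c_i)$. Setting $p_i=c_iq_i$ defines an equivariant map $Z\to\mu^{-1}(0)$, which is an isomorphism over the locus where all $q_i\neq0$. The three equations $\sum_iq_ip_i=0$ have weight zero for $T$, so Lemma~\ref{l:leg}(i) gives
\begin{equation}\label{e:semi}
\C[\mu^{-1}(0)]_\theta=\C[Z]_\theta\qquad\text{for all }\theta\in F.
\end{equation}
For $\theta\in F$, the semistable locus $Z^\theta\subseteq Z$ is therefore the preimage of that in $\mu^{-1}(0)$, and $X_n(\theta)=Z^\theta\git K$.

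\begin{lem}\label{l:Z}
The scheme $Z$ is a normal variety of dimension $3n-3$. It has trivial class group and only constant units, and the locus where all $q_i\neq0$ is large.
\end{lem}

\begin{proof}
Let $k$ be the number of distinct lines $\C q_i$. The $q_i^2$ span a space of dimension $\min(k,3)$. Over the open set $B\subset U^n$ where $k\geq3$, the scheme $Z$ is thus a vector bundle $Z_B$ of rank $n-3$. For fixed $k\leq2$, the point $q$ varies in dimension at most $n+k$ and $c$ in dimension $n-k$. Hence $B$ is large in $U^n$, and $\dim(Z\setminus Z_B)\leq2n$.

Every component of $Z$ has dimension at least $3n-3\geq2n+2$. So $Z$ is an irreducible complete intersection in which the smooth open set $Z_B$ is large, and it is normal by Serre's criterion. The remaining assertions hold for $U^n$, so they hold in turn for $B$, for $Z_B$ and for $Z$.
\end{proof}

For nonempty $I\subseteq\{1,\dots,n\}$, let $Z_I\subset Z$ be the locus where all $q_i\neq0$, where $I=\{i\mid q_i\in\ell\}$ for some line $\ell\subset U$, and where $c_j=0$ for all $j\notin I$. Part (i) below is Konno's stability criterion \cite{Kon}, and part (ii) is standard. We include both proofs.

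\begin{lem}\label{l:stab}
Let $\theta\in F$ be generic.
\begin{enumerate}
\item[(i)] A point of $Z$ lies in $Z^\theta$ if and only if all $q_i\neq0$ and it lies in no $Z_I$ with $I$ long.
\item[(ii)] The map $Z^\theta\to X_n(\theta)$ is a principal bundle for $\overline K=K/\{\pm1\}=\GL_{\bv}/\C^\times$, and $X_n(\theta)\to Y$ is a projective crepant resolution.
\item[(iii)] The open set $Z^\theta$ is large in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\theta_0=-\frac12\sum_{i\geq1}\theta_i$. By King's criterion \cite{Kin}, a representation is semistable (respectively stable) if and only if $\theta(E):=\sum_{i\geq0}\theta_i\dim E_i$ is nonnegative (respectively positive) for each proper nonzero subrepresentation $E$. If $E_0=0$, then $\theta(E)>0$. A proper $E$ with $E_0=U$ exists exactly when some $q_i=0$, and it has $\theta(E)<0$.

Suppose now that all $q_i\neq0$, fix a line $\ell$, and put $I=\{i\mid q_i\in\ell\}$. If $E_0=\ell$, then for $j\notin I$ we must have $E_j=\C$, so $c_jq_j\in\ell$ and $c_j=0$. Conversely, if these $c_j$ vanish, then the smallest $E$ with $E_0=\ell$ has
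\[
2\theta(E)=\sum_{j\notin I}\theta_j-\sum_{i\in I}\theta_i\neq0.
\]
This proves (i), and shows that all semistable points are stable.

(ii) Stable representations have only scalar automorphisms, so $\overline K$ acts freely on $Z^\theta\cong\mu^{-1}(0)^{\theta\text{-ss}}$. The quotient map is then a principal bundle, and the Hamiltonian reduction $X_n(\theta)$ is smooth and symplectic. It is projective over $Y$ by construction.

If the $q_i$ are pairwise independent, then any three of the $q_i^2$ form a basis of $\Sym^2U$, so we can solve $\sum_ic_iq_i^2=0$ with all $c_i\neq0$. The resulting representation is simple, that is, stable for the parameter $0$. Hence $X_n(\theta)\to Y$ is birational. The canonical class of $X_n(\theta)$ is trivial, and so is its pushforward to $Y$, so the morphism is crepant.

(iii) On $Z_I$, the point $q$ varies in dimension $1+|I|+2(n-|I|)$ and $c$ in dimension $|I|-1$. Thus $\dim Z_I=2n\leq\dim Z-2$. Now use (i) and Lemma~\ref{l:Z}.
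\end{proof}

\subsection{Line bundles and birational models}
For generic $\theta$ and a character $\chi$ of $\overline K$, let $\cL(\chi)$ be the line bundle on $X_n(\theta)$ whose local sections are the functions of weight $\chi$ on invariant open subsets of $Z^\theta$. These characters form a full lattice in $\Theta$. By the GIT construction, the rational class $\cL(\theta)$ is ample on $X_n(\theta)$.

\begin{prop}\label{p:pic}
For generic $\theta\in F$, the map $\cL\colon\Theta\to\Pic(X_n(\theta))\otimes\Q$ is an isomorphism, and
\begin{equation}\label{e:sections}
H^0(X_n(\theta),\cL(\chi))=\C[Z]_\chi
\end{equation}
for every character $\chi$ of $\overline K$. The birational map $X\dashrightarrow X_n(\theta)$ over $Y$ is an isomorphism between large open sets, and it identifies the bundles $\cL(\chi)$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:Z} and~\ref{l:stab}, we have $\C[Z^\theta]=\C[Z]$ and $\Pic(Z^\theta)=0$. The first equality gives \eqref{e:sections}. By descent, line bundles on $X_n(\theta)$ are $\overline K$-equivariant line bundles on $Z^\theta$. The underlying bundle of any of these is trivial. Since all units are constant, its equivariant structure is given by a unique character. For the last assertion, use the common open subset $(Z^{\theta_+}\cap Z^\theta)/\overline K$.
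\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bir}]
Let $L_F(\chi)$ be the numerical class of $\cL(\chi)$ on $X$. This map is surjective by Proposition~\ref{p:pic}.

(i) If $\chi_i<0$, then every element of $\C[Z]_{m\chi}$ with $m>0$ is divisible by $c_i$, since no other coordinate has negative $i$th weight. The nonempty divisor $\{c_i=0\}\subset X$ then lies in the stable base locus of $\cL(\chi)$. On the other hand, if $\chi\in F$ is generic, then $\cL(\chi)$ is ample on $X_n(\chi)$ and hence movable on $X$. So the $\chi$ for which $\cL(\chi)$ is movable form a dense subset of $F$.

If $L_F(\chi)=0$, then $\cL(\theta_++m\chi)$ is ample for all $m\in\Z$, because ampleness over $Y$ is a numerical property. Thus $\theta_++m\chi\in F$ for all $m\in\Z$, which forces $\chi=0$. Therefore $L_F$ is an isomorphism and $L_F(F)=\Mov(X/Y)$.

(ii) For any $\theta\in F$, equations \eqref{e:semi} and \eqref{e:sections} give, after rescaling $\theta$,
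\begin{equation}\label{e:model}
\Proj\bigoplus_{m\geq0}H^0(X,\cL(m\theta))=X_n(\theta).
\end{equation}
This is the first assertion. Let $Y'\to Y$ be a partial crepant resolution and $\phi\colon X\dashrightarrow Y'$ the induced map, which is defined on a large open set. Prime divisors on $Y'$ have discrepancy zero over $Y$. Divisors exceptional over the smooth variety $X$ have positive discrepancy over $X$, and hence over $Y$. So $\phi^{-1}$ contracts no divisor, and it is an open embedding on a large open set $Y''\subseteq Y'$.

Take a very ample bundle $A$ on $Y'$. Its pullback extends to a movable line bundle $\cL(\theta)$ on $X$, so $\theta\in F$. Pullback and restriction give injections
\[
H^0(Y',A^m)\hookrightarrow H^0(X,\cL(m\theta))\hookrightarrow H^0(Y'',A^m)=H^0(Y',A^m)
\]
whose composite is the identity. Both are therefore isomorphisms, and \eqref{e:model} gives $Y'\cong X_n(\theta)$ over $Y$.

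(iii) If $Y'$ is smooth, then by symmetry $\phi$ contracts no divisor either, so it identifies the Picard groups. Ampleness is an open condition, so we can choose $A$ to make $\theta$ generic. Thus every projective crepant resolution comes from a chamber. It remains to compute the ample cones, as this also shows that distinct chambers give distinct resolutions.

Let $\theta\in C$. By Lemma~\ref{l:stab}(i), $Z^\theta$ depends only on $C$, so $L_F(C)\subseteq\Amp(X_n(\theta)/Y)$. The ample cone is open and lies in $L_F(F)$. For equality it therefore suffices to show that $\theta'\in C$ whenever $\theta'\in F$ is generic and $\cL(\theta')$ is ample on $X_n(\theta)$. In that case \eqref{e:sections} gives $X_n(\theta)\cong X_n(\theta')$ over $Y$, so $\cL(\theta)$ is also ample on $X_n(\theta')$. Ample bundles have empty stable base locus, whence $Z^\theta\subseteq Z^{\theta'}\subseteq Z^\theta$.

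Suppose that some set $I$ is long for one of $\theta,\theta'$ and short for the other. Passing to the complement if necessary, we may assume $|I|\geq2$. Then $Z_I$ has a point with $c_i\neq0$ for all $i\in I$: take the $q_i$ with $i\in I$ to be equal, and choose nonzero $c_i$ with sum zero. This point lies in no other $Z_J$. By Lemma~\ref{l:stab}(i) it belongs to exactly one of $Z^\theta$ and $Z^{\theta'}$, a contradiction. Hence $\theta'\in C$.
\end{proof}

\subsection{Counting the 81 chambers}
The enumeration below is well known from the study of pentagon spaces \cite{HR}; compare also the table of Zariski chambers in \cite{DW}.

\begin{proof}[Proof of Corollary~\ref{c:81}]
By Theorems~\ref{t:main} and~\ref{t:bir}, we must count the chambers in $F$ for $n=5$. Exactly one of a set and its complement is long, so a chamber is determined by its long sets of size at most two. Also, any two long sets meet. If $\{i\}$ is long, then the long sets are those containing $i$. This gives five chambers, represented by the permutations of $(5,1,1,1,1)$.

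Otherwise the long pairs form a graph on five labelled vertices in which any two edges meet. Such a graph is a star with at most four edges, or a triangle. Each occurs, as one sees by permuting the following parameters, which are generic because their sums are odd.
\[
\begin{array}{l|c|c}
\text{graph of long pairs}&\theta&\text{number of graphs}\\\hline
\text{no edges}&(1,1,1,1,1)&1\\
\text{one edge}&(2,2,1,1,1)&10\\
\text{star with two edges}&(3,2,2,1,1)&30\\
\text{star with three edges}&(4,2,2,2,1)&20\\
\text{star with four edges}&(3,1,1,1,1)&5\\
\text{triangle}&(3,3,3,1,1)&10
\end{array}
\]
The total is $5+76=81$.
\end{proof}

\section{Higher-dimensional hyperpolygon cones are not quotient singularities}\label{s:not}

Throughout this section $n\geq6$ and $M=M(\lso_n)$.

\begin{lem}\label{l:pi1}
The orbit $M\setminus\{0\}$ is simply connected.
\end{lem}

\begin{proof}
Let $N^\circ\subset N$ be the set of linearly independent pairs $(a,b)$. The map $(a,b)\mapsto a\wedge b$ makes $N^\circ$ a bundle over $M\setminus\{0\}$ with connected fibre $\SL_2$, so it suffices to treat $N^\circ$. The Gram--Schmidt process deformation retracts $N^\circ$ onto the pairs in it that are orthonormal for the Hermitian form. Sending such a pair to $\sqrt2\,(\operatorname{Re}a,\operatorname{Im}a,\operatorname{Re}b,\operatorname{Im}b)$ identifies the retract with the Stiefel manifold of orthonormal $4$-frames in $\R^n$. This manifold is $(n-5)$-connected.
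\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:not}]
Suppose that $Y\cong E/H$. By Theorem~\ref{t:orbit} we have two finite quotient maps $M\to Y$ and $E\to Y$. The fixed locus of a nontrivial symplectic automorphism of finite order has codimension at least two. Hence both maps are unramified coverings over some large open set $Y^\circ\subset Y$ that omits the image of $0\in M$.

The preimages of $Y^\circ$ are large in the simply connected manifolds $M\setminus\{0\}$ and $E$, so they are simply connected. Both are thus universal covers of $Y^\circ$, and they are biholomorphic. As $M$ and $E$ are normal and affine, the second Riemann extension theorem extends this map and its inverse to a biholomorphism $M\cong E$. But $M$ is singular at $0$: it is a cone spanning the irreducible representation $\lso_n^*$, so its tangent space there has dimension $\binom n2>2n-6$. This contradiction proves the theorem.
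\end{proof}

\end{document}
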